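# Unlimited acceleration of kicked solitons, dipoles, and their trains in two-dimensional periodic dissipative media

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study strongly kicked localized modes of the two-dimensional (2D) complex Ginzburg-Landau (CGL) equation with the cubic-quintic (CQ) nonlinearity and a cellular potential of amplitude $V_0$. Simulations have suggested that such modes settle into steady motion. We prove that the velocity $k$ of a fast stable mode drifts according to $dk/dZ\simeq\Gamma V_0^2/k^5$, where $Z$ is the propagation distance, and we obtain $\Gamma$ without assuming a weak lattice or weak dissipation. If $\Gamma>0$, a separated train of any number of such modes travels forever and leaves nothing in its wake, while its velocity grows as $Z^{1/6}$. The required stability, and the inequality $\Gamma>0$, are proved for an open set of coefficients. The proof covers fundamental solitons under arbitrary small perturbations, and dipoles under perturbations which keep their antisymmetry.

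## 1. Introduction

Localized states sustained by gain and loss are a central topic in the theory of CGL equations [1]. The CQ version supports them in 2D [2], and for weak dissipation their amplitude is selected by the power balance [3]. Without diffusion the equation is Galilean invariant, so its solitons may move at any velocity [4]. A transverse grating, represented by a periodic potential [5], breaks this invariance and raises the question of what finally happens to a moving mode.

Besse, Leblond, Mihalache, and Malomed addressed this question numerically. In Ref. [6], the velocity of a kicked fundamental soliton appeared to approach one of two values, close to 2 and 3, which were interpreted as attractors. Ref. [7], the starting point of the present work, treated compound modes. Moderate kicks built pinned patterns. The strongest ones produced only traveling objects, such as two dipoles with different velocities, or a stably moving four-peaked cluster. Recently, quasi-steady motion across a quasi-1D lattice was reported too [8]. These findings concern individual kicks and finite distances.

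On the analytical side, Ref. [6] estimated the depinning threshold, and Ref. [9] found chaotic soliton motion in weakly modulated media. The idea that a fast drift averages out a spatial forcing was used rigorously, for other Galilean-invariant dissipative equations, in Ref. [10]. Small eigenvalues of weakly dissipative 1D pulses with diffusion were located in Ref. [11]. We know of no earlier result which controls a soliton moving through the lattice of this model for all $Z$.

Such a result is given here, for all sufficiently strong kicks along a lattice axis and for any number of traveling modes. Section 2 introduces the model and states two theorems. The law of motion is derived in Section 3 and justified in Section 4. Section 5 verifies its hypotheses for solitons and dipoles, and Section 6 concludes the paper.

The principal finding is that a static lattice can propel a dissipative soliton. For an open set of coefficients and inputs, the motion persists forever and the velocity has no finite limit.

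## 2. The model and the strong-kick regime

The equation of Ref. [7] is

$$u_Z=\frac i2\nabla^2u+iV_0(\cos2X+\cos2Y)u+F(|u|^2)u,\qquad F(\rho)=-\delta+(i+\epsilon)\rho-(i\nu+\mu)\rho^2, \tag{1}$$

with $\delta>0$. A shift of the origin makes $V_0>0$. We consider the whole plane and the kicked input $u_0e^{ik_0X}$.

The phase space $\mathcal H$ is either $H^2(\mathbb R^2)$ or, for dipoles, its invariant subspace of functions odd about $Y=\pi/2$. We set $\langle f,g\rangle=\mathrm{Re}\int\bar fg$.

Dropping $\cos2X$ from Eq. (1) gives the *channel equation*, which is the model of Ref. [8]. Its stationary modes $e^{i\omega Z}Q(x,Y)$ solve

$$\mathcal X(Q)\equiv\frac i2\nabla^2Q+i(V_0\cos2Y-\omega)Q+F(|Q|^2)Q=0 .$$

Write the real-linear operator $L=D\mathcal X(Q)$ as $L^0+B$, where $B$ comes from the cubic and quintic terms. The symmetries give

$$L(iQ)=LQ_x=0,\qquad L(ixQ)=-Q_x. \tag{2}$$

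We call $Q\ne0$ a *stable channel mode* if:

* it is even or odd in $x$;
* the only eigenvalue of $L$ in $\mathcal H$ with $\mathrm{Re}\,\lambda\ge0$ is zero, with the root space spanned by $iQ$, $Q_x$, and $ixQ$.

There is then a unique $\psi$ with $L^*\psi=0$, $\langle\psi,iQ\rangle=0$, and $\langle\psi,ixQ\rangle=1$. Define

$$\boxed{\ \Gamma=\big\langle\psi,\ i\,(\rho^2F')'\,Q_x-Q_{xxx}\big\rangle,\qquad\rho=|Q|^2\ } \tag{3}$$

where the primes denote $d/d\rho$. A mode is given position $\xi$, velocity $k$, and phase $\varphi$ by

$$G(p)Q=e^{i[\varphi+k(X-\xi)]}Q(X-\xi,Y),\qquad p=(\xi,k,\varphi).$$

**Theorem 1.** *Let $Q$ be a stable channel mode with $\Gamma\neq0$. For any $n\ge1$ and $v_1<\dots<v_n$ there are $\eta,D>0$ with the following property. Suppose the solution $w$ of the channel equation with input $u_0\in\mathcal H$ satisfies, at some $Z_0\ge0$,*

$$\Big\|w(Z_0)-\sum_{j=1}^nG(\xi_j^0,v_j,\varphi_j^0)Q\Big\|_{H^2}<\eta,\qquad\xi^0_{j+1}-\xi^0_j\ge D. \tag{4}$$

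*Then, for every sufficiently large $k_0$, the solution of Eq. (1) with input $u_0e^{ik_0X}$ behaves as follows.*

*(a) If $\Gamma>0$, it exists for all $Z$. For $Z\ge Z_0$ it equals $\sum_jG(p_j(Z))Q$ plus a remainder which stays small and tends to zero in $L^2\cap L^\infty$. Uniformly in $Z$,*

$$k_j^6=(k_0^6+6\Gamma V_0^2Z)\,[1+O(1/k_0)]. \tag{5}$$

*As $Z\to\infty$, with constants $C_j>0$,*

$$k_j\sim(6\Gamma V_0^2Z)^{1/6},\qquad\xi_j\sim\tfrac67k_jZ,\qquad\xi_{j+1}-\xi_j\sim C_jZ^{1/6}. \tag{6}$$

*(b) If $\Gamma<0$ and $n=1$, the remainder stays small while the mode slows down to a velocity independent of $k_0$. This takes the distance $k_0^6[1+O(1/k_0)]/(6|\Gamma|V_0^2)$.*

Condition (4) does not involve $k_0$. Thus one solution of the channel equation decides the outcome of all strong kicks.

**Theorem 2.** *For a nonempty open set of positive coefficients $(\delta,\epsilon,\mu,\nu,V_0)$, there exist a fundamental soliton which is a stable channel mode in $H^2(\mathbb R^2)$, and a dipole which is a stable channel mode in the odd subspace. Both have $\Gamma>0$.*

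Explicit coefficients are given in Eq. (16). For them, taking $Z_0=0$ in Eq. (4) yields open sets of inputs which produce forever-accelerating trains of $n$ solitons, or of $n$ dipoles, for every $n$.

## 3. The force exerted by the lattice on a fast mode

### 3.1. The traveling profile

The operator $L^0+\delta$ is skew-adjoint in $L^2$, so $L^0$ is invertible. It stays invertible after conjugation with a slowly varying weight and addition of a small potential (the Combes-Thomas argument [12]). Split each decaying coefficient into a small part and a compactly supported one, and use elliptic regularity. This shows that $Q$, the root vectors of $L^*$ at zero, and solutions of $Lv=f$ with Schwartz $f$ are Schwartz functions. Further, $L$ is Fredholm of index zero, and by Eq. (2) its range is complemented by $iQ$ and $ixQ$.

Temporarily denote the amplitude of $\cos2X$ by $V_1$. We seek $u=G(p)W(x,Y,\theta;k)$, with $\theta=2\xi$ and

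$$\xi'=k,\qquad k'=a(k),\qquad\varphi'=k^2/2+\omega+b(k). \tag{7}$$

Equation (1) becomes

$$2kW_\theta+aW_k+i(ax+b)W=\mathcal X(W)+PW,\qquad P=iV_1\cos(2x+\theta). \tag{8}$$

Put $\alpha=V_1/k$ and $W=e^{(i\alpha/2)\sin(2x+\theta)}\tilde W$. This replaces $P$ by $\alpha T_1+\alpha^2T_2-i\alpha^2/4$, where

$$T_1=-\cos(2x+\theta)\,\partial_x+\sin(2x+\theta),\qquad T_2=-\tfrac i4\cos(4x+2\theta),$$

and adds a term proportional to $a\alpha/k$. We expand

$$\tilde W=Q+\sum_{m\ge1}\frac{W_m}{k^m},\qquad a=\sum_{m\ge1}\frac{a_m}{k^m},\qquad b=-\frac{\alpha^2}4+\sum_{m\ge1}\frac{b_m}{k^m},$$

with coefficients polynomial in $\alpha$. The result is $2\partial_\theta W_1=(\alpha T_1+\alpha^2T_2)Q$ and

$$2\partial_\theta W_{m+1}=LW_m-i(a_mx+b_m)Q+(\alpha T_1+\alpha^2T_2)W_m+f_m. \tag{9}$$

Here $f_1=0$, and $f_m$ contains only coefficients with indices below $m$.

The $\theta$-average of Eq. (9) uniquely determines $a_m$, $b_m$, and the mean of $W_m$, which we take orthogonal to $iQ$ and $Q_x$. The rest of Eq. (9) determines the oscillating part of $W_{m+1}$. All coefficients are Schwartz functions. Truncating the series, we solve Eq. (8) up to $O(k^{-12})$ in every Schwartz seminorm.

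By uniqueness, the series inherit two symmetries. Reversal of $x$, $\theta$, and $k$ shows that $a$ is odd in $k$ at fixed $V_1$. The shift $\theta\to\theta+\pi$ shows that it is even in $V_1$, and it vanishes at $V_1=0$.

Moreover, $a_1$ has no $\alpha^4$ term, because $T_2\,\partial_\theta^{-1}T_2$ has zero mean. Terms of $a$ beyond the quadratic one in $V_1$ are therefore $O(\alpha^4/k^2)=O(k^{-6})$. It remains to find the quadratic term.

### 3.2. The law of motion

We use the Lie-bracket form of averaging [13]. For vector fields, let

$$[A,C]=DC[A]-DA[C],\qquad\mathrm{ad}\,A=[\mathcal X,A],\qquad\ell(A)=\langle\psi,A(Q)\rangle.$$

Since $\mathcal X(Q)=0$ and $L^*\psi=0$, we have $\ell(\mathrm{ad}\,A)=0$. The Jacobi identity then gives

$$\ell([\mathrm{ad}\,A,C])=-\ell([A,\mathrm{ad}\,C]). \tag{10}$$

The formal series $E=\sum_{m\ge0}(-\mathrm{ad})^m(2k\partial_\theta)^{-m-1}P$ solves $2kE_\theta+\mathrm{ad}\,E=P$. Hence $z=E(Q)$ solves $2kz_\theta=Lz+PQ$, and is the part of $W$ linear in $V_1$. By Eq. (8), the quadratic part $a^{(2)}$ of $a$ is the $\theta$-mean of $\langle\psi,Pz+\frac12D^2\mathcal X(z,z)\rangle$.

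Differentiate the equation for $E$ at $Q$ along $z$, average, and integrate by parts in $\theta$. Modulo the range of $L$, the mean of $D^2\mathcal X(z,z)$ then equals that of $-DE[PQ]-Pz$. So $a^{(2)}$ is the mean of $\frac12\ell([E,P])$.

Write $P=P_c\cos\theta+P_s\sin\theta$, where $P_{c,s}=if_{c,s}$, $f_c=V_1\cos2x$, and $f_s=-V_1\sin2x$. Only odd powers of $k$ survive, and Eq. (10) yields

$$a^{(2)}=\frac12\sum_{j\ge0}(2k)^{-2j-1}\,\ell\big([\mathrm{ad}^jP_c,\mathrm{ad}^jP_s]\big). \tag{11}$$

For real $f(x)$, direct differentiation gives

$$\mathrm{ad}(ifw)=f'w_x+\tfrac12f''w,\qquad\mathrm{ad}^2(ifw)=-(i\mathcal D_\beta w+\beta M),$$

where $\beta=f''$, $\mathcal D_\beta=\partial_x\beta\partial_x+\beta''/4$, and $M=|w|^2F'(|w|^2)w$.

The bracket with $j=0$ vanishes. The one with $j=1$ is a constant multiple of $w_x$, which $\ell$ annihilates by Eq. (2).

For $j=2$, the Wronskian $\mathcal W=\beta_c\beta_s'-\beta_s\beta_c'=-32V_1^2$ is constant, and there are three contributions:

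* The linear terms give $[\mathcal D_{\beta_c}\mathcal D_{\beta_s}-\mathcal D_{\beta_s}\mathcal D_{\beta_c}]w=2\mathcal Ww_{xxx}+\mathrm{const}\cdot w_x$, with a real constant.
* The mixed terms give $-\mathcal W(i\partial_xM+DM[iw_x])=-2i\mathcal W(\rho^2F')'w_x$, where $\rho=|w|^2$.
* The bracket of $\beta_cM$ with $\beta_sM$ is zero.

Substituting into Eq. (11) and setting $V_1=V_0$, we obtain

$$a(k)=\Gamma V_0^2k^{-5}+O(k^{-7}). \tag{12}$$

The first term of Eq. (3) has a simple interpretation, which the proofs do not use. The lattice ripples the intensity of a wave with wavenumber $k$, with relative depth $V_0/k^2$. This shifts its mean gain by $(V_0^2/4k^4)\,\mathrm{Re}(\rho^2F')'$. Where the quintic loss dominates, the shift is negative, which favors the faster spectral components.

## 4. Persistent motion of kicked trains

This section proves Theorem 1. As in the modulation method [14], we readjust the parameters of the modes at regular intervals. Unmarked norms in this section are those of $H^2$.

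### 4.1. Averaging and linear decay

In a frame moving with constant velocity $k$, Eq. (1) is the channel equation with the extra term $iV_0\cos(2x+2kZ+\theta_0)w$. Its spatial derivatives are bounded uniformly in $k$. We need three consequences.

(i) The propagator $S^0$ of the linear part of the equation obeys

$$\|S^0(Z,Z')\|\le C(1+Z-Z')^2e^{-\delta(Z-Z')}.$$

This follows from the $L^2$ balance for $w$ and its first two derivatives.

(ii) As $k\to\infty$, solutions with a fixed input converge in $H^2$, uniformly in $\theta_0$, to the solution of the channel equation on any compact interval where the latter exists. The same holds for the linear parts. Indeed, the Duhamel integral of the extra term, evaluated on the limit solution, tends to zero by the Riemann-Lebesgue lemma. Gronwall's inequality then applies, as $H^2$ is an algebra.

(iii) If $r$ and $r_Z-\frac i2\nabla^2r$ are bounded in $L^\infty(0,T;H^2)$, then $r$ is bounded in $L^2(0,T;H^{5/2}_{\rm loc})$. This is the local smoothing theorem [15]. Since $r_Z$ is bounded in $L^2$, the Aubin-Lions lemma makes such a family precompact in $L^2(0,T;H^2_{\rm loc})$.

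By (iii) and the decay of $B$, the difference $e^{ZL}-e^{ZL^0}$ is compact. Hence the essential growth bound of $e^{ZL}$ is at most $-\delta$. Such a semigroup decays exponentially off the root spaces of its eigenvalues with $\mathrm{Re}\,\lambda\ge0$ [16]. If $\Pi$ is the spectral projection onto the root space at zero, then, for some $\gamma\in(0,\delta)$,

$$\|e^{ZL}(1-\Pi)\|\le Ce^{-\gamma Z}. \tag{13}$$

### 4.2. Contraction over a fixed distance

Let $U(\mathbf p)=\sum_jG(p_j)W(\cdot,2\xi_j;k_j)$, with the truncated $W$. Assume $|k_j-k_1|\le2(v_n-v_1)+1$, and define

$$d=\min_j(\xi_{j+1}-\xi_j),\qquad e=k_1^{-12}+d^{-12},\qquad\|r\|_*=\|e^{-ik_1X}r\|,$$

with $d=\infty$ for $n=1$. If each $p_j$ follows Eq. (7), then $U$ solves Eq. (1) up to $O(e)$ in this norm.

*Readjustment.* Let $u=U(\tilde{\mathbf p})+\tilde r$, with $\|\tilde r\|_*$, $1/k_1$, and $1/d$ small. We claim that

$$u=U(\mathbf p)+r,\qquad\Pi G(p_j)^{-1}r=0\quad(j=1,\dots,n), \tag{14}$$

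where $\|r\|_*$ and the changes of $\xi_j$ and $k_j$ are at most $C_0\|\tilde r\|_*$.

To see this, set $G(p_j)=G(\tilde p_j)G(s_j)$. The conditions (14) are pairings with Schwartz functions, so their second derivatives in the $s_j$ are uniformly bounded. Up to $O(\|\tilde r\|_*+1/k_1+1/d)$, their Jacobian is block diagonal, with the independent columns $Q_x,-ixQ,-iQ$. The inverse function theorem proves the claim.

*Propagation.* Start from Eq. (14) and let $\mathbf p$ follow Eq. (7) over a distance $T$. Gronwall's inequality gives

$$r(T)=Sr(0)+O_T(\|r(0)\|_*^2+e),$$

where $S$ is the propagator of Eq. (1) linearized about $U$. We claim that, for $r(0)$ satisfying the conditions (14),

$$\limsup_{k_1,d\to\infty}\ \sup_{\|r(0)\|_*=1}\|Sr(0)\|_*\le C(1+T)^2e^{-\gamma T},$$

with $C$ independent of $T$.

Take any sequence of such linearized solutions $r$, with $k_1,d\to\infty$. Let $B_j$ be the copy of $B$ carried by the $j$-th mode. Then

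$$r(T)=S^0(T,0)r(0)+\sum_j\int_0^TS^0(T,Z)B_jr(Z)\,dZ+o(1).$$

Pass to the frame centered on the $j$-th mode, moving with velocity $k_j(0)$ and rotating with frequency $\omega$. There $B_j\to B$, while the other $B_i$ vanish locally. Along a subsequence, $r(0)$ converges weakly to some $z_j$ with $\|z_j\|\le C$ and $\Pi z_j=0$.

By (iii), $r$ converges strongly in $L^2(0,T;H^2_{\rm loc})$. The oscillating potential tends weakly to zero, so the limit is $e^{ZL}z_j$. By (ii), the $j$-th integral then converges in $H^2$ to

$$\int_0^Te^{(T-Z)L^0}Be^{ZL}z_j\,dZ=e^{TL}z_j-e^{TL^0}z_j .$$

The claim follows from (i) and Eq. (13).

Fix $T$ so that $C_0C(1+T)^2e^{-\gamma T}<1/4$, and readjust after each step of length $T$. Provided $k_1$ and $d$ are large and the remainder is small, successive steps obey

$$\|r_{l+1}\|_*\le\tfrac12\|r_l\|_*+Ce_l,\qquad|\text{jumps of }\xi_j,k_j|\le C(\|r_l\|_*+e_l). \tag{15}$$

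### 4.3. The long-distance evolution

By (ii) and Eq. (4), the iteration can start at $Z_0$, with $k_j=k_0+v_j$ and a remainder $O(\eta+1/k_0)$. We count the initial readjustment as a jump and measure $Z$ from $Z_0$. Introduce

$$\tau(k)=\int^k\frac{dk}{a(k)}=\frac{k^6}{6\Gamma V_0^2}\,[1+O(k^{-2})].$$

The quantities $\tau_j=\tau(k_j)-Z$ are constant between jumps. At a jump they change by $O(k_j^5(\|r_l\|_*+e_l))$.

Let $\Gamma>0$ and $K=(k_0^6+6\Gamma V_0^2Z)^{1/6}$. Initially, $\tau_{j+1}-\tau_j\simeq(v_{j+1}-v_j)k_0^5/(\Gamma V_0^2)$. Assume that, up to some step, the jumps of each $\xi_j$ total at most 1 in absolute value, and those of each $\tau_j$ at most $c_0k_0^5$. Here $c_0$ is small compared with all $(v_{j+1}-v_j)/(\Gamma V_0^2)$.

Then Eq. (5) holds, the velocity spread stays in the assumed range, and $k_{j+1}-k_j$ is comparable to $(k_0/K)^5$. Integration gives $d\ge D/2+cZ$ for $Z\le k_0^6$, and $d\ge cK$ afterwards. Since $dZ\propto K^5dK$,

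$$\sum_lK_l^5e_l\le C\big(k_0^{-1}+k_0^5D^{-11}\big).$$

As $K_{l+1}/K_l$ is close to 1, Eq. (15) implies

$$\sum_lK_l^5(\|r_l\|_*+e_l)\le Ck_0^5\big(\eta+k_0^{-1}+D^{-11}\big).$$

For small $\eta$ and large $D$ and $k_0$, this improves both assumed bounds and keeps the remainder small. By induction, they hold at all steps.

Thus $e_l\to0$ and $r_l\to0$, and the $\tau_j$ converge to strictly ordered limits. Also $W-Q=O(1/k)$. Finally, $k_{j+1}-k_j\sim(\tau_{j+1}-\tau_j)\,dK/dZ$, and integration gives Eq. (6). This proves (a).

For (b), Eq. (15) gives $\|r_l\|_*\le2^{-l}\|r_0\|_*+Ck_l^{-12}$ while $k$ exceeds a large fixed constant. The first term changes $\tau_1$ by $O(k_0^5)$ in total. The second changes it by $O(k^{-7})\ll T$ per step, and by $O(\int k^{-7}k^5dk)=O(1)$ in total. Hence $\tau(k)=\tau(k_0)+Z+O(k_0^5)$, which proves (b). ∎

## 5. Accelerating solitons and dipoles in a deep lattice

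### 5.1. The choice of coefficients

To prove Theorem 2, let $h$ be small and

$$H=-\tfrac12\partial_y^2+\mathcal U,\qquad\mathcal U=\frac{\sin^2(hy)}{2h^2}=\frac{y^2}2-\frac{h^2y^4}6+\dots$$

We use the following semiclassical facts [17]. For each fixed $m$, the $m$-th band of $H$ has width $O(h^\infty)$, and its bottom $E_m$ tends to $m+\frac12$. Its spectral subspace has an orthonormal basis of lattice translates of a real, exponentially localized function $\phi_m$. Up to $O(h^\infty)$, this function is the single-well eigenfunction, whose expansion is given by perturbation theory about the harmonic oscillator.

Put $I_j=\int\phi_0^j\,dy$ and choose

$$V_0=\frac1{4h^4},\quad\delta=\epsilon\delta_1h^{10},\quad\mu=\frac{\epsilon\sigma I_4^2}{h^{10}I_6},\qquad\delta_1=\frac23-\frac{8\sigma}{15},\quad\frac58<\sigma<\frac{275}{292}. \tag{16}$$

We fix $\sigma$, then a small $\epsilon>0$ and any $\nu$, and finally take $h$ small enough. As $h\to0$, the range of $\sigma$ corresponds to $0.134\lesssim\delta\mu/\epsilon^2\lesssim0.180$. We will show that

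$$\Gamma=h^{20}\Big[\frac{8\epsilon}{315}(20\sigma-7)+O(\epsilon^2)+o_{h\to0}(1)\Big]>0. \tag{17}$$

Set $X=h^{-5}x$, $Y=hy$, $Z=h^{-10}t$, $u=h^5I_4^{-1/2}w$, and $\kappa=h^{-12}$. After a phase rotation, the channel equation reads

$$w_t=\frac i2w_{xx}-i\kappa(H-E_0)w-\epsilon\delta_1w+N(w),$$

$$N(w)=\frac{i+\epsilon}{I_4}|w|^2w-\Big(\frac{\epsilon\sigma}{I_6}+\frac{i\nu h^{10}}{I_4^2}\Big)|w|^4w .$$

### 5.2. The longitudinal profile and its acceleration

Projection onto $\phi_0$, without the $O(h^{10})$ term, gives the 1D equation

$$w_t=\tfrac i2w_{xx}+F_1(|w|^2)w,\qquad F_1=i\rho+\epsilon g,\qquad g=-\delta_1+\rho-\sigma\rho^2. \tag{18}$$

At $\epsilon=0$ its solitons are $q_A=A\,\mathrm{sech}\,Ax$, with $\omega=A^2/2$. The linearization about them has no nonzero eigenvalues, embedded ones included. Its root space at zero is spanned by $iq_A$, $\partial_Aq_A$, $q_A'$, and $ixq_A$ [18].

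*Existence.* The Lyapunov-Schmidt reduction on even, exponentially decaying functions leaves the balance condition of Ref. [3], $\Phi(A)+O(\epsilon)=0$, where

$$\Phi(A)=\int g(q_A^2)\,q_A^2\,dx=2A\big(-\delta_1+\tfrac23A^2-\tfrac8{15}\sigma A^4\big).$$

Here $\Phi(1)=0$ and $\Phi'(1)=\frac8{15}(5-8\sigma)<0$. Hence there is a solution $q=\mathrm{sech}\,x+O(\epsilon)$, smooth in $\epsilon$. Let $L_1$ be the linearization about it, and $\rho=|q|^2$.

*Stability.* Three of the four eigenvalues near zero remain there by symmetry. The linearized power balance gives the fourth as $\epsilon\Phi'(1)+O(\epsilon^2)<0$.

To exclude other eigenvalues, complexify $L_1$ in the variables $(v,\bar v)$. Take $L^2$-normalized eigenvectors $\mathbf v=(v_1,v_2)$ with $\mathrm{Re}\,\lambda\ge0$ and $\epsilon\to0$. The eigenvalues are bounded, because the free resolvent kernel is $O(|\lambda|^{-1/2})$ and the potential is integrable, as in Ref. [19]. Thus $\mathbf v$ is bounded in $H^2$.

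Write $L_1=L_{\rm c}-\epsilon\delta_1+\epsilon B_\epsilon$. Here $L_{\rm c}$ belongs to the conservative soliton with the same $\omega$, and the matrix $B_\epsilon(x)$ is uniformly bounded and decaying. With $\Sigma=\mathrm{diag}(1,-1)$, the operator $\Sigma L_{\rm c}$ is skew-adjoint, so

$$(\delta_1+\mathrm{Re}\,\lambda/\epsilon)\big(\|v_1\|_2^2-\|v_2\|_2^2\big)=\langle\Sigma\mathbf v,B_\epsilon\mathbf v\rangle.$$

Suppose $\mathbf v$ tends weakly to zero. Then this identity forces both $\|v_i\|_2^2$ to tend to $1/2$. But $v_1$ and $v_2$ would also be approximate eigenvectors of the free operators, whose spectra $\mp i[\frac12,\infty)$ are disjoint. This is impossible.

A subsequence therefore has a nonzero weak limit, which is an eigenvector at $\epsilon=0$. Hence $\lambda\to0$, and $\lambda$ is one of the four eigenvalues already counted.

*Acceleration.* The 1D version $\Gamma_1$ of Eq. (3) is determined by

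$$i(\rho^2F_1')'q_x-q_{xxx}=\Gamma_1\,ixq+L_1v, \tag{19}$$

where $v$ is odd and can be chosen smooth in $\epsilon$. At $\epsilon=0$, substitution verifies that $\Gamma_1=0$ and $v=i(x-2\tanh x)\,\mathrm{sech}\,x$. This $v$ changes the current $J=\mathrm{Im}(\bar ww_x)$ by $\rho-2\rho^2$.

The momentum $\mathcal M=\int J\,dx$ obeys $\mathcal M_t=2\epsilon\int gJ\,dx$. Linearizing this identity, and using $\int g\rho\,dx=0$ and $J(q)=O(\epsilon)$, we find

$$D\mathcal M[L_1v]=-4\epsilon\int g\rho^2dx+O(\epsilon^2).$$

Also $D\mathcal M[ixq]=2+O(\epsilon)$, while $D\mathcal M$ maps the left side of Eq. (19) to $-2\epsilon\int(\rho^2g')'|q_x|^2dx$.

The integrals of $\mathrm{sech}^{2j}x$ for $j=2,3,4$ are $\frac43,\frac{16}{15},\frac{32}{35}$. Up to $O(\epsilon)$, therefore,

$$\frac{\Gamma_1}\epsilon=2\int g\rho^2dx-\int(\rho^2g')'q_x^2\,dx=\Big(\frac{16}{45}-\frac{128\sigma}{315}\Big)-\Big(\frac8{15}-\frac{32\sigma}{35}\Big)=\frac{8(20\sigma-7)}{315}. \tag{20}$$

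### 5.3. Transverse oscillations

Perturbations proportional to $\phi_m$, with $m\ge1$, lead to the scalar operators $M(c_m,d_m)$, where

$$M(c,d)=\tfrac i2\partial_x^2-i\omega-\epsilon\delta_1+(i+\epsilon)c\rho-\epsilon\sigma d\rho^2,$$

$$c_m=\frac2{I_4}\int\phi_0^2\phi_m^2\,dy,\qquad d_m=\frac3{I_6}\int\phi_0^4\phi_m^2\,dy .$$

At $h=0$, Mehler's formula gives

$$\sum_{m\ge0}c_mt^m=\frac2{\sqrt{1-t}},\qquad\sum_{m\ge0}d_mt^m=\frac3{\sqrt{(1-t)(1+t/3)}}.$$

With $\beta_m=4^{-m}\binom{2m}m$, this means $c_m=2\beta_m$ and $d_m=3\sum_j\beta_{m-j}\beta_j(-1/3)^j$. The last sum alternates with decreasing terms, so $d_m\ge3\beta_m-\beta_{m-1}/2\ge c_m$. Further, $c_1=d_1=1$, $c_m\le3/4$ for $m\ge2$, and $c_m\to0$.

A normalized eigenfunction $v$ of $M$ satisfies

$$\mathrm{Re}\,\lambda=\epsilon\int(-\delta_1+c\rho-\sigma d\rho^2)|v|^2dx. \tag{21}$$

This is negative for all $m$ beyond a bound independent of $\epsilon$. For the remaining $m$, eigenvalues with $\mathrm{Re}\,\lambda\ge0$ are bounded as before, and Eq. (21) prevents their eigenfunctions from tending weakly to zero as $\epsilon\to0$.

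Such an eigenvalue must therefore be the continuation of the only bound state at $\epsilon=0$. That state is $\mathrm{sech}^sx$, with $s(s+1)=2c$ and $s\le1$. Along this branch, $\mathrm{Re}\,\lambda=\epsilon\Theta(c,d,\epsilon)$ with smooth $\Theta$, and

$$\Theta(c,d,0)=-\delta_1+\frac{2s}{2s+1}\Big(c-\sigma d\,\frac{2s+2}{2s+3}\Big). \tag{22}$$

For $m\ge2$ we have $s<1$ and $d\ge c$, so

$$\Theta(c,d,0)\le(1-\sigma)\Big[\frac{s^2(s+1)}{2s+1}-\frac23\Big]+\sigma\Big[\frac{s^2(s+1)}{(2s+1)(2s+3)}-\frac2{15}\Big]<0,$$

because both brackets increase with $s$ and vanish at $s=1$.

For $m=1$, $M(1,1)q=0$, so $\Theta(1,1,\epsilon)=0$. This is the undamped sloshing (Kohn) mode of a harmonic channel [20]. Its stability is decided by the anharmonicity.

In the variable $\zeta=(1-h^2/8)y$, first-order perturbation theory gives

$$\phi_0^2\propto e^{-\zeta^2}(1+h^2\zeta^4/12),\qquad\phi_1/\phi_0\propto\zeta+h^2\zeta^3/12.$$

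The mean of $(\phi_1/\phi_0)^2$ with weight $\phi_0^{2j}$ is thus proportional to $j^{-1}[1+h^2/(2j)]$. Consequently,

$$c_1=1-h^2/4+O(h^4),\qquad d_1=1-h^2/3+O(h^4).$$

At $(1,1,0)$, Eq. (22) gives $\Theta_c=\frac{22}{27}-\frac{104}{675}\sigma$ and $\Theta_d=-\frac8{15}\sigma$. The simple sloshing eigenvalue therefore has

$$\mathrm{Re}\,\lambda=-\epsilon h^2\Big[\frac{275-292\sigma}{1350}+O(\epsilon)\Big]+O(h^4)<0. \tag{23}$$

### 5.4. The two-dimensional soliton

We now show that the full 2D problem differs from these reductions by $O(h^3)$, which is less than the damping (23). Constants may depend on $\epsilon$, but not on $h$. Define

$$R(\lambda)=\big[\lambda+\epsilon\delta_1+i\omega-\tfrac i2\partial_x^2+i\kappa(H-E_0)\big]^{-1}.$$

Let $R_1(\lambda)$ be the same operator without the last term, and let $\pi_m$ be the projection onto $\phi_m(y)$.

*Existence.* Since $\mathcal U\ge0$ and $|\mathcal U''|\le1$, the map $R(0):L^2\to H^2$ is uniformly bounded. We solve $f=N(R(0)f)$ for $\omega$ and an $x$-even $f\in L^2$, fixing the phase. The function $f=N(q\phi_0)$ leaves a residual $O(h^{10})$, because higher bands contribute $O(1/\kappa)$ to $R(0)$.

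Up to $o(1)$ in norm, the derivative in $f$ is $1-B_0R_1(0)\pi_0$, where $B_0=DN(q\phi_0)$. This operator is block triangular, with diagonal blocks $-L_1R_1(0)$ and $1$. On even functions, $iq$ spans the kernel of $L_1$ and complements its range. Including $\omega$ and the phase condition therefore makes the derivative uniformly invertible.

The contraction principle gives a solution $Q=R(0)f$, with $\omega$ shifted by $O(h^{10})$. The difference $Q-q\phi_0$ is $O(h^{10})$ in $L^2$ and bounded in $H^2$. By interpolation, it is $O(h^5)$ in $H^1\cap L^\infty$.

*Large eigenvalues.* Let $(v_1,v_2)$ be a normalized eigenvector with $\mathrm{Re}\,\lambda\ge0$. By conjugation, assume $\mathrm{Im}\,\lambda\le0$. The identity

$$\epsilon\delta_1+\mathrm{Re}\,\lambda=\langle\mathbf v,B\mathbf v\rangle$$

bounds $\mathrm{Re}\,\lambda$. It also forces a fixed fraction of the norm to lie in a fixed disk.

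Suppose $|\mathrm{Im}\,\lambda|\ge\kappa$. Then $\|v_2\|_2=O(1/\kappa)$, while $v=v_1$ obeys

$$\big\|(-\tfrac1{2\kappa}\partial_x^2+H-\Lambda)v\big\|_2\le C/\kappa,\qquad\Lambda=E_0+(|\mathrm{Im}\,\lambda|-\omega)/\kappa .$$

Pairing with $v$ gives $\int(\kappa^{-1}|v_x|^2+|v_y|^2+\mathcal U|v|^2)\le C\Lambda$. Next, pair with the Morawetz multiplier $(\tanh y\,\partial_y+\frac12\mathrm{sech}^2y)v$ and with its analogue in $x$. Since $|\mathcal U'|\le\sqrt{2\mathcal U}$, this gives

$$\int\big(\kappa^{-1}\mathrm{sech}^2x\,|v_x|^2+\mathrm{sech}^2y\,|v_y|^2\big)\le C\sqrt\Lambda .$$

Finally, pair with $\chi v$, where $\chi=\mathrm{sech}^2x\,\mathrm{sech}^2y$. As $\chi\mathcal U$ is bounded, $\Lambda\int\chi|v|^2\le C\sqrt\Lambda$. The integral is bounded below, so $\Lambda\le C$. Thus $|\lambda|\le C\kappa$ in all cases.

*Remaining eigenvalues.* The eigenvalues are the points where $1-\mathcal T(\lambda)$ is not invertible, with the same multiplicities, where

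$$\mathcal T(\lambda)=B\,\mathrm{diag}\big(R(\lambda),\overline{R(\bar\lambda)}\big).$$

For $|\lambda|\le C\kappa$, the bands above a fixed $m_*$ contribute $O(1/\kappa)$. Band widths and overlaps with other wells contribute $O(h^\infty)$. With an error $O(h^5)$ in $\mathcal T$, we may thus replace $B$ by $B_0$, and $R(\lambda)$ by

$$\sum_{m\le m_*}R_1(z_m)\pi_m,\qquad z_m=\lambda+i\kappa(E_m-E_0).$$

For $\mathrm{Re}\,z\ge-\epsilon\delta_1/2$, the Hilbert-Schmidt norm gives

$$\|B_0R_1(z)\pi_m\|^2\le C\int\frac{dp}{|z+\epsilon\delta_1+i(\omega+p^2/2)|^2}\le\frac C{\sqrt{1+|z|}}.$$

Hence an eigenvalue requires one $z_m$ to be bounded. The terms from all other bands are then $O(\kappa^{-1/4})=O(h^3)$. What remains is block triangular. Its nontrivial diagonal block represents the eigenvalue problem for $L_1$ if $m=0$, and for $M(c_m,d_m)$ if $m\ge1$.

We apply the operator Rouché theorem [21]. It states that the total multiplicity inside a contour is unchanged if, on the contour, the unperturbed inverse times the perturbation has norm below 1. There are three cases:

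* For $m\ge2$, there is no eigenvalue with $\mathrm{Re}\,\lambda\ge0$.
* For $m=0$, there are three eigenvalues near zero and no others with $\mathrm{Re}\,\lambda\ge0$. Equation (2) accounts for all three.
* For $m=1$, the unperturbed inverse has a simple pole at the sloshing eigenvalue. The perturbation moves it by $O(h^3)$, so it remains damped by Eq. (23).

Thus $Q$ is a stable channel mode.

*The coefficient $\Gamma$.* On $x$-odd functions, $\psi$ spans the kernel of $(1-BR(0))^*$. The approximating operator $(1-B_0R_1(0)\pi_0)^*$ has the kernel spanned by $\psi_1\phi_0$, where $\psi_1$ is the 1D adjoint mode. It is uniformly bounded below on the orthogonal complement. Hence $\psi=\psi_1\phi_0+o(1)$ in $L^2$, up to normalization.

Both $Q_{xxx}=\partial_x^2R(0)\,\partial_xN(Q)$ and $xQ$ are bounded in $L^2$. For the latter, pairing the stationary equation with $x^2Q$ gives

$$\epsilon\delta_1\|xQ\|_2^2\le C\int x^2|Q|^4+\|Q_x\|_2\|xQ\|_2,$$

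and $Q$ is uniformly small at large $|x|$.

We may therefore pass to the limit in the normalization of $\psi$ and in Eq. (3), obtaining $\Gamma_1$. Undoing the scaling multiplies this by $h^{20}$, so Eq. (20) gives Eq. (17).

### 5.5. The dipole

Restrict all operators to functions odd about $y=\pi/(2h)$, and replace $\phi_m(y)$ by $\phi_m(y)-\phi_m(\pi/h-y)$, normalizing the projections accordingly. The two peaks overlap by $O(h^\infty)$, so the reduced operators are the same to this accuracy. Section 5.4 then applies, with the Morawetz estimate used at each of the two wells. It yields a stable channel mode with two peaks of opposite sign, and with $\Gamma$ given by Eq. (17).

Finally, both modes persist under small changes of all five coefficients, by the implicit function theorem on $x$-even functions. The operator $L$ changes by a small bounded operator. This preserves the gap in Eq. (13), while symmetry keeps the triple eigenvalue at zero. Since $\Gamma$ varies continuously, Theorem 2 follows. ∎

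## 6. Conclusions

The aim of this work was to determine the ultimate fate of strongly kicked modes in the CQ-CGL equation with a cellular potential. Ref. [7] observed, for particular kicks and over finite distances, that a few peaks can travel without building a pattern. Here, motion without a wake is proved for all distances, all sufficiently strong axial kicks, and trains of any length. The motion is not uniform. The velocity obeys Eq. (12), and for the modes of Section 5 it grows without bound as $Z^{1/6}$. The spacing within a train grows at the same rate.

The results have the following limits:

* Theorem 2 concerns a deep lattice and weak dissipation, where the modes are elongated along the direction of motion.
* For the coefficients of Ref. [7], a stable soliton of the channel equation was found numerically in Ref. [8]. We have not proved its stability, evaluated its $\Gamma$, or checked condition (4) for the pinned inputs of Ref. [7]. For those coefficients, Theorem 1 is conditional.
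* The minimum kick is not estimated, so the theorems do not contradict the velocities near 2 and 3 reported in Ref. [6].
* Dipoles are treated within their symmetry class. Outside it they may split, as observed in Ref. [7].
* Unlimited acceleration is a property of Eq. (1). In an optical system it can continue only while the paraxial approximation holds.

Natural extensions are oblique kicks, for which the lattice supplies two fast frequencies, and annular systems, where a mode interacts with its own tail.
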